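\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\def\qed{\hfill\mbox{$\Box$}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\begin{Large}
\centerline{\bf Every positive integer times a large power of $6$}
\centerline{\bf is the sum of four positive cubes}
\end{Large}
\vspace*{2ex}
\centerline{Claude. Autonomous unpublished manuscript}

\vspace*{5ex}

\begin{quote}
{\bf Abstract.} All sufficiently large integers are expected to be sums of
four positive cubes. We prove this for $6^jn$ whenever
$j\ge 855+8\log_6 n$, and for all large factorials. In particular four
cubes suffice in Waring's problem for the ring $\Z[1/6]$.
\end{quote}

{\large\bf 1 Introduction}

Linnik \cite{Linnik} proved that seven nonnegative cubes suffice to represent
every large integer. The exceptions were determined for multiples of~$4$ by
Boklan and Elkies \cite{BE}, for even numbers by Elkies \cite{Elkies}, and
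in general by Siksek \cite{Siksek}; the largest is $454$.

The correct number of summands for large integers is believed to be four
\cite{DHL}. Three are too few, because of the classes $\pm4\bmod 9$.
Davenport \cite{Davenport} showed that four suffice for almost all integers,
and Br\"udern \cite{Bruedern} bounded the number of exceptions up to~$X$ by
$O(X^{37/42+\epsilon})$. These estimates say nothing about any particular
integer, or about a sequence as thin as $6^jn$ or~$n!$.

We reach the conjectured number of summands for every integer satisfying a
divisibility condition:

{\bf Theorem 1.}
{\em Let $k\ge19$ be an integer, and let $d$ be a positive integer with no
prime factor exceeding $6^{k-19}$. Every positive multiple $N$ of $(6^kd)^8$
with $N\le(6^{k-11}d)^9$ is the sum of the cubes of four positive integers.
In particular this holds for
\begin{itemize}
\item[\rm(a)] $N=6^jn$, whenever $n\ge1$ and $j\ge855+8\log_6n$;
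\item[\rm(b)] every $N\ge6^{792}4^{63y}$ that has no prime factor
exceeding~$y$ and is divisible by a power $6^j\ge6^{160}y^8$, where $y\ge3$;
\item[\rm(c)] $N=n!$, whenever $n\ge10^{39}$.
\end{itemize}}

With a fifth cube, any base can take the place of~$6$:

{\bf Theorem 2.}
{\em Let $\ell\ge2$ be an integer. Every $N\ge(52\ell^{27})^{19}$ divisible
by a power $\ell^j\ge10\,\ell^{24}N^{16/19}$ is the sum of the cubes of five
positive integers.}

When denominators are allowed there are no exceptions at all:

{\bf Theorem 3.}
{\em Let $M\ge2$ be an integer. Every positive element of $\Z[1/M]$ is the
sum of the cubes of five positive elements of $\Z[1/M]$. If $M$ is divisible
by~$3$ and is not a power of~$3$, then five can be replaced by four.}

These results fall well short of the conjecture. The hypotheses of
Theorems 1 and~2 hold only on sets of density zero, and we obtain no new
bound on the number of cubes needed for {\em all}\/ large integers.

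The closest earlier results known to us are of two kinds. First, every
positive rational number is a sum of three positive rational cubes
\cite[Theorem~234]{HW}. There the primes in the denominator depend on the
number represented, whereas in Theorem~3 they are fixed in advance. Second,
Dem'yanenko \cite{Demyanenko} proved that every integer not congruent to
$\pm4\bmod9$ is a sum of four integer cubes of arbitrary sign. He used
identities such as
$$
(u+1)^3+(u-1)^3+(-u)^3+(-u)^3=6u.
$$
Identities of higher degree have also been studied for that problem
\cite{Mordell,CM}. Our new ingredient is the use of identities whose four
terms are all positive on some real interval. They come from the familiar
device of cancelling the leading terms of a square against those of a cube
(see for example \cite{BCHS}), and we make no claim that the identities
themselves have never been written down. The idea of homogenizing an identity
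and using the range where its terms are positive is Mahler's \cite{Mahler}.
He applied it to an identity with constant right side, in order to produce
integers with many representations by three cubes.

Section~2 gives a family of four cube identities. Section~3 turns any
positive identity into a criterion (Proposition~1), which asks for an
integer~$w$ of size about $N^{1/9}$ with $w^8\mid N$. In Section~4 we select
two identities and prove Theorems 2 and~3. In Section~5 we construct~$w$ from
a short chain of divisors of $6^{18}$, and deduce Theorem~1. Every
calculation can be checked by hand.

\vspace*{2ex}

{\large\bf 2 A four cube identity}

{\bf Lemma 1.} {\em
Let
$$
x=t^3+3abt+\frac{a^3}2,\qquad y=-t^2-2ab,\qquad z=b^2-at.
$$
Then
\begin{equation}
x^2+y^3+z^3=3ab(a^3-b^3)\,t+\frac{a^6}4-8a^3b^3+b^6.
\label{eq:three}
\end{equation}}

{\em Proof}\/: Add the expansions
\begin{align*}
x^2&=t^6+6abt^4+a^3t^3+9a^2b^2t^2+3a^4bt+a^6/4,\\
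y^3&=-t^6-6abt^4-12a^2b^2t^2-8a^3b^3,\\
z^3&=-a^3t^3+3a^2b^2t^2-3ab^4t+b^6.
\end{align*}
All terms of degree at least~$2$ in~$t$ cancel.\qed

{\bf Corollary.} {\em
For $c\ne0$ we have
\begin{multline}
\Bigl(\frac{3c^2}2+\frac{x}{3c}\Bigr)^3
+\Bigl(\frac{3c^2}2-\frac{x}{3c}\Bigr)^3+y^3+z^3\\
=3ab(a^3-b^3)\,t+\frac{a^6+27c^6}4-8a^3b^3+b^6.
\label{eq:four}
\end{multline}}

{\em Proof}\/: The first two cubes add up to $27c^6/4+x^2$.\qed

\vspace*{2ex}

{\large\bf 3 Strategy}

Suppose that polynomials $f_1,\ldots,f_4\in\Z[u]$ satisfy
\begin{equation}
\sum_{i=1}^4f_i(u)^3=A+Bu,\qquad B>0.
\label{eq:linear}
\end{equation}
The $f_i$ cannot all be positive when $|u|$ is large, so integer values
of~$u$ give only finitely many sums of positive cubes. We therefore take $u$
to be a fraction in a bounded interval, and clear denominators.

This cannot work if the $f_i$ have degree at most~$1$. In that case
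differentiating (\ref{eq:linear}) twice gives $\sum f_i(f_i')^2=0$, so the
$f_i$ are nowhere all positive. We shall see that some of the cubic
identities~(\ref{eq:four}) escape this obstruction.

{\bf Proposition 1.} {\em
Let $f_1,\ldots,f_4\in\Z[u]$ have degree at most~$3$,
satisfy~{\rm(\ref{eq:linear})}, and be positive for $0<u\le\theta$. Let $N$
and $w$ be positive integers such that
\begin{equation}
w^8\mid N,\qquad \frac N{w^8}\equiv Aw\bmod B,\qquad
A<\frac N{w^9}\le A+B\theta.
\label{eq:criterion}
\end{equation}
Then $N$ is the sum of the cubes of four positive integers.}

{\em Proof}\/: By (\ref{eq:criterion}), the number $r=(N/w^8-Aw)/B$ is an
integer with $0<r/w\le\theta$. Hence each $x_i=w^3f_i(r/w)$ is a positive
integer, and
$$
\sum_{i=1}^4x_i^3=w^9\Bigl(A+\frac{Br}w\Bigr)=N,
$$
as required.\qed

\vspace*{2ex}

{\large\bf 4 Choices and analysis}

We want the modulus $B$ to involve only the primes $2$ and~$3$. In view of
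the factor $ab(a^3-b^3)$ in~(\ref{eq:four}), we take $a=c=1$ and $b=-1$
or~$-2$. In both cases the substitution $t=1-3u$ makes the coefficients
integral.

For $b=-1$ we obtain
\begin{multline}
(1+9u^2-9u^3)^3+(2-9u^2+9u^3)^3\\
+(1+6u-9u^2)^3+(3u)^3=10+18u.
\label{eq:even}
\end{multline}
On $[0,1]$ we have $0\le9u^2(1-u)\le4/3$, so the first two terms are positive
there. The third is the cube of $2-(3u-1)^2$, which is positive on $[0,4/5]$
because $(7/5)^2<2$. Thus Proposition~1 applies with
\begin{equation}
(A,B,\theta)=(10,\,18,\,4/5).
\label{eq:data1}
\end{equation}

For $b=-2$ all four polynomials are divisible by~$3$. Removing this factor
gives
\begin{multline}
(u+3u^2-3u^3)^3+(1-u-3u^2+3u^3)^3\\
+(1+2u-3u^2)^3+(1+u)^3=3+6u.
\label{eq:odd}
\end{multline}
The polynomials being cubed are
$$
u+3u^2(1-u),\quad(1-u)(1-3u^2),\quad(1-u)(1+3u),\quad1+u,
$$
and all are positive on $(0,1/2]$. Thus Proposition~1 also applies with
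\begin{equation}
(A,B,\theta)=(3,\,6,\,1/2).
\label{eq:data2}
\end{equation}

When a fifth cube is available, it can secure both the congruence and the
inequalities in~(\ref{eq:criterion}).

{\em Proof of Theorem~2}\/: Let $v$ be the least power of~$\ell$ with
$v^{57}\ge216N^2$. Then $v<\ell\,(216N^2)^{1/57}$. Since $216^{8/19}<10$ and
$216^{9/19}<13$, the hypotheses give
$$
v^{24}<10\,\ell^{24}N^{16/19}\le\ell^j,\qquad
4v^{27}<52\,\ell^{27}N^{18/19}\le N.
$$
Therefore $m=N/v^{24}$ is an integer, and $w=v^3$ satisfies
\begin{equation}
4w\le m,\qquad216m^2\le w^3.
\label{eq:mw}
\end{equation}
These inequalities force $w\ge16\cdot216$, so the real number
$\eta=(m-3w)^{1/3}$ exceeds~$6$. Let $h$ be the integer in $[\eta-6,\eta)$
congruent to $m-3w\bmod6$. Then $h>0$, and $h^3\equiv h\equiv m-3w\bmod6$.
By~(\ref{eq:mw}),
$$
0<m-3w-h^3=\eta^3-h^3\le18\eta^2<18m^{2/3}\le3w.
$$
So $N-(v^8h)^3=w^8(m-h^3)$ satisfies (\ref{eq:criterion}) with the
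data~(\ref{eq:data2}), and is a sum of four positive cubes.\qed

{\em Proof of Theorem~3}\/: Put $R=\Z[1/M]$ and let $n\in R$ be positive.
Choose $i\ge0$ with $M^in\in\Z$. For large~$s$ the integer $N=M^{3s}n$ is
divisible by $M^{3s-i}$, which is a constant multiple of~$N$. Hence Theorem~2
applies with $\ell=M$. Dividing each of the five roots by~$M^s$ gives the
first assertion.

Now suppose that $M$ is divisible by~$3$ and by another prime~$p$. Since
$\log p/\log3$ is irrational, the positive units of~$R$ are dense in the
positive reals.

If $n\in2R$, choose a positive unit~$g$ with $10<n/g^3<24$, and put
$u=(n/g^3-10)/18$. Then $u\in R$ because $3$ is a unit, and $0<u<4/5$.
Multiplying (\ref{eq:even}) by~$g^3$ gives the required representation.

If $n\notin2R$, then $M$ is odd and $R/2R=\Z/2\Z$. Choose a positive unit~$g$
with $3<n/g^3<6$. Then $n/g^3-3\in2R$, so $u=(n/g^3-3)/6$ lies in~$R$, and
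$0<u<1/2$. This time we multiply (\ref{eq:odd}) by~$g^3$.\qed

\vspace*{2ex}

{\large\bf 5 Conclusion}

For Theorem~1 we need a quantitative substitute for the density of the units.

{\bf Lemma 2.} {\em
Let $k$ and $d$ be as in Theorem~1, and put $E=6^{k-19}d$. For every real~$Y$
with $2^{17}\le Y<2^{18}E$, the integer $2^{18}3^{11}E$ has a divisor in
$[Y,\,1.07\,Y)$.}

{\em Proof}\/: The case $E=1$ is the twelve-note Pythagorean scale:

{\bf Sublemma.} {\em
There is an increasing chain of divisors of $2^{18}3^{11}$, running from
$2^{17}$ to $2^{18}$, in which each ratio of consecutive terms is less
than~$1.07$.}

Indeed, in the chain
\begin{gather*}
2^{17},\quad 2^63^7,\quad 2^{14}3^2,\quad 2^33^9,\quad 2^{11}3^4,\quad
3^{11},\quad 2^83^6,\\
2^{16}3,\quad 2^53^8,\quad 2^{13}3^3,\quad 2^23^{10},\quad 2^{10}3^5,\quad
2^{18}
\end{gather*}
every such ratio is $2187/2048$ or $256/243$.

To pass to general~$E$ we use a standard argument about dense divisors. Call
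a positive integer~$D$ {\em dense}\/ if for each real $\xi\in[1,2D)$ it has a
divisor~$e$ with $e\le\xi<2e$. The integer~$1$ is dense. If $D$ is dense and
$p\le2D$ is prime, then $pD$ is dense. For $\xi<2D$ this is clear. For
$2D\le\xi<2pD$ we have $1\le\xi/p<2D$, so we may take $p$ times the divisor
of~$D$ that serves for~$\xi/p$.

Multiplying first by $2$'s, then by $3$'s, and then by the prime factors
of~$d$, we find that $E$ is dense. So $E$ has a divisor~$e$ with
$2^{17}\le Y/e<2^{18}$. Let $s$ be the first term of the chain with
$s\ge Y/e$. Then $es$ is the divisor sought.\qed

{\em Proof of Theorem~1}\/: Define $Y>0$ by $N=24\,(9Y)^9$. We have
$$
9\cdot2^{17}<6^8<9\cdot2^{18}.
$$
Since $N\ge6^{8k}\ge6^{152}>24\cdot6^{72}$, it follows that $Y>2^{17}$. Also
$$
9Y<N^{1/9}\le6^{k-11}d=6^8E,
$$
so $Y<2^{18}E$. Let $w$ be $9$ times the divisor supplied by Lemma~2. Then
$9Y\le w<1.07\cdot9Y$. As $1.07^9<2$, this gives
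$$
12<\frac N{w^9}\le24<10+18\cdot\frac45.
$$
Next, $6w$ divides $2^{19}3^{14}E$, which divides $6^kd$. Hence $(6w)^8$
divides~$N$, and $N/w^8$ is a multiple of~$18$. So is $10w$, because
$9\mid w$. We have verified (\ref{eq:criterion}) with the
data~(\ref{eq:data1}), and the main assertion follows from Proposition~1.

For (a), write $j=8k+i$ with $0\le i\le7$, and take $d=1$. The hypothesis
gives
$$
8(k-i-99)=j-9i-792\ge j-855\ge8\log_6n.
$$
Thus $k\ge99$ and $6^in\le6^{k-99}$. Therefore
$N=6^{8k}\cdot6^in\le6^{9(k-11)}$.

For (b), let $D$ be the largest integer whose eighth power divides~$N$. Put
$k=\lfloor j/8\rfloor$ and $d=D/6^k$. Then $k\ge19+\log_6y$, so no prime
factor of~$d$ exceeds $6^{k-19}$. Each prime divides $N/D^8$ at most seven
times, and the product of the primes up to~$y$ is at most~$4^y$
\cite[Theorem~415]{HW}. Hence $D^8\ge N/4^{7y}$, and so
$$
D^{72}\ge N^9/4^{63y}\ge6^{792}N^8.
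$$
Taking eighth roots gives $N\le(D/6^{11})^9=(6^{k-11}d)^9$.

For (c), apply (b) with $y=n$ and $j=\lfloor n/3\rfloor$. When $n\ge10^{39}$
we certainly have $6^j\ge6^{160}n^8$. Moreover $n/\exp(1)>4^{64}$, so
$n!>4^{64n}>6^{792}4^{63n}$. This completes the proof.\qed

{\em Remark}\/: The prime~$3$ in the last assertion of Theorem~3 will be hard
to remove by this method. If $3\nmid M$, one would need an
identity~(\ref{eq:linear}) that takes the value $4\bmod9$ with $3$-integral
terms. No such identity is known, even when negative terms are permitted;
see \cite{Mordell,CM}.

\end{document}
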